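\documentclass[aps,preprint,a4paper]{revtex4-1}
\usepackage{amsmath}
\def\tr{\operatorname{tr}}
\def\ov{\overline}
\def\eps{\varepsilon}

\begin{document}
\title{The largest signal to noise ratio of a parametrically-driven oscillator at a given pump power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Here we determine how far the signal to noise ratio (SNR) of a parametrically-driven oscillator can be raised when the pump waveform is arbitrary and only the heating it causes is fixed. The signal is the squared amplitude of the response to an added ac drive, and the noise is the time-averaged variance of the position. Let $\Theta$ be the kinetic temperature divided by the bath temperature, and let $Q$ be the quality factor at the drive frequency. We prove that the SNR exceeds that of the unpumped resonant oscillator by at most the factor $(\sqrt{\lambda_Q\Theta}+\sqrt{\lambda_Q\Theta-1})^2$. The constant $\lambda_Q$ is explicit, and it is at most $\exp(11/\sqrt Q)$ for $Q\ge100$. The pump may be strong, pulsed, chirped or aperiodic, and no rotating-wave approximation is made. A sinusoidal pump attains the bound as $Q\to\infty$, uniformly up to the instability threshold. Hence the least dissipated power that multiplies the SNR by $s$ tends to $\gamma T(s-1)^2/4s$, where $\gamma$ is the damping rate and $T$ is the bath temperature. The gain obeys no such law: we construct stable periodic pumps with an arbitrarily large ratio of gain to heating.
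\end{abstract}
\maketitle

\section{Introduction}

Modulating the stiffness of a resonator is a standard way of amplifying weak forces before they reach a detector. It is used in cantilevers, nanobeams, membranes and electronic circuits \cite{bachtold}. The same equation governs small deviations from a driven orbit of a nonlinear oscillator, which is why such orbits amplify near a bifurcation \cite{wiesenfeld}. Rugar and Gr\"utter \cite{rugar} demonstrated mechanical parametric gain together with the squeezing of thermal noise. Zerbe, Jung and H\"anggi \cite{zerbe} calculated the fluctuations of the periodically modulated Brownian oscillator.

Batista and Moreira \cite{bm} estimated the signal to noise ratio (SNR) for a weak sinusoidal pump by combining Green's functions with first-order averaging. They found that, at a suitable phase, the SNR diverges at the first instability zone, as does the temperature of the oscillator. The heating was later calculated to second order \cite{b12}, and the response and the noise spectrum of periodic linear systems were expressed exactly through Floquet theory \cite{b23}. These works evaluate a given periodic pump. They do not say whether another waveform could give a higher SNR with less heating.

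General limits are known for related quantities. The ratio of the squared response to the noise \emph{spectrum} is bounded by the force noise of the bath \cite{dechant,bowen}, a limit in which the pump does not appear. The work closest to ours is by Yoshimura and Hamazaki \cite{yh}. They bounded the entropy production of a bosonic mode from below by the gain in quantum Fisher information of its Gaussian steady state. Their dynamics is time independent in a rotating frame, and the estimated parameter is imprinted on the prepared state. In force detection the signal has to accumulate while the pump and the noise act, and a general pump is not stationary in any rotating frame.

Here we optimize the SNR of Ref.~\cite{bm} over all pumps. Let $s$ be this SNR divided by its value for the unpumped resonant oscillator, and let $\Theta$ be the kinetic temperature divided by the bath temperature. We prove that
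\begin{equation}
s\le f(\lambda_Q\Theta),\qquad f(\Theta)=\left(\sqrt\Theta+\sqrt{\Theta-1}\right)^2,
\label{main}
\end{equation}
where $\lambda_Q$ depends only on the quality factor and tends to $1$ as $Q\to\infty$. The curve $s=f(\Theta)$ is easily obtained by eliminating the pump amplitude from the familiar averaged formulas for a resonant sinusoidal pump. What is new is that no waveform, of any amplitude or spectrum, does better in this limit. Averaging cannot establish this. Indeed, we also show that the corresponding statement for the gain, which averaging suggests equally well, is false.

\section{Theoretical model}

We consider an oscillator of unit mass that obeys
\begin{equation}
\ddot x+\gamma\dot x+k(t)x=F(t)+R(t),\qquad F(t)=F_0\cos(\omega t+\phi),
\label{model}
\end{equation}
with $\gamma,\omega,F_0,T>0$ and $Q=\omega/\gamma$. The thermal force is white, with $\langle R\rangle=0$ and $\langle R(t)R(t')\rangle=2\gamma T\delta(t-t')$. The initial state has finite second moments and is independent of $R$. The pump $k(t)$ is any real, deterministic, locally integrable function. It need not be periodic, bounded or positive. Reference~\cite{bm} treats the case $k=\omega_0^2-F_p\cos2\omega t$.

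Write $z=(x,\dot x)^{\rm T}$ and $m=\langle x\rangle$. Let $\Sigma$ be the covariance matrix of $z$, with position variance $a=\Sigma_{11}$, velocity variance $c=\Sigma_{22}$ and determinant $\Delta$. It does not depend on $F$. An overbar denotes the limit of $t_f^{-1}\int_0^{t_f}dt$ as $t_f\to\infty$. Our only assumption on the motion is that the three averages
\begin{equation}
\ov a,\qquad \ov c,\qquad A=2\left|\ov{m\,e^{-i\omega t}}\right|
\end{equation}
exist and are finite, with $\ov a>0$. This holds for every stable periodic pump. For other nonnegative quantities the overbar means the upper limit.

The amplitude of the response at the drive frequency is $A$, and the measure of Ref.~\cite{bm} is ${\rm SNR}_0=10\log_{10}(A^2/\ov a)$. For $k=\omega^2$ one has $A=F_0/\gamma\omega$ and $\ov a=T/\omega^2$. We therefore define the normalized SNR, the amplitude gain and the heating ratio by
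\begin{equation}
s=\frac{\gamma^2T}{F_0^2}\,\frac{A^2}{\ov a},\qquad g=\frac{\gamma\omega A}{F_0},\qquad \Theta=\frac{\ov c}{T}.
\end{equation}
The fluctuations deliver heat to the bath at the mean rate \cite{sekimoto}
\begin{equation}
\mathcal P=\gamma T(\Theta-1).
\end{equation}
For a stable periodic pump, this is the power that the oscillator draws from the pump when no signal is present.

Since Eq.~(\ref{model}) is linear, we can rescale the fluctuations and the mean separately without changing $s$, $g$ or $\Theta$. In the derivations we thus set $T=1$ and $F_0=\gamma$, so that $s=A^2/\ov a$, $g=\omega A$ and $\Theta=\ov c$. The noise makes $\Sigma$ positive definite at all positive times. By moving the time origin forward we may assume that $\Sigma(0)>0$ and that $A=2\,\ov{m\cos\omega t}$.

The second moments satisfy $\dot a=2\Sigma_{12}$, $\dot\Sigma_{12}=c-\gamma\Sigma_{12}-ka$ and $\dot c=2\gamma(1-c)-2k\Sigma_{12}$. The pump drops out of the equation for the determinant,
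\begin{equation}
\dot\Delta=2\gamma(a-\Delta).
\label{det}
\end{equation}
As $\ov a$ is finite, Eq.~(\ref{det}) gives $\Delta(t)=O(t)$. Since $\Delta\le ac$, it also gives $d\ln\Delta/dt\ge2\gamma(1/c-1)$. Hence $\ov{1/c}\le1$, and Jensen's inequality yields $\Theta\ge1$, as the second law requires.

\subsection{Green's function method}

We follow the exact motion through a window $[t,t+\tau]$ and afterwards average over $t$. We fix an integer $n\ge2$ and set
\begin{equation}
\tau=n\pi/\omega,\qquad \eps=\gamma\tau=n\pi/Q .
\end{equation}
The time within the window is $u$, a prime denotes $d/du$, and square brackets denote the window average, $[h]=\tau^{-1}\int_0^\tau h\,du$.

Define
\begin{equation}
J(t)=\langle z\rangle^{\rm T}\Sigma^{-1}\langle z\rangle .
\end{equation}
Choose a matrix $E$ such that $EE^{\rm T}=\Sigma(t)$ and $\langle z(t)\rangle=\sqrt J\,Ee_1$, where $e_1=(1,0)^{\rm T}$. One may take $\Sigma^{1/2}$ times a rotation, with no rotation when $J=0$. Let $\Phi(u)$ be the propagator of the homogeneous equation from $t$ to $t+u$. Call the two rows of $\Phi(u)E$ the vectors $U(u)$ and $V(u)$, so that $V=U'$. By Liouville's formula,
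\begin{equation}
W=U_1V_2-U_2V_1=\sqrt{\Delta(t)}\,e^{-\gamma u}.
\end{equation}
The second column of $(\Phi E)^{-1}$ is
\begin{equation}
P=W^{-1}(-U_2,U_1)^{\rm T},
\label{P}
\end{equation}
and the Green's function is $G(t+u,t+u_1)=U(u)\cdot P(u_1)$ for $u>u_1$.

Variation of constants gives $z(t+u)=\Phi(u)E\,Y(u)$, where $Y(u)$ has mean $\sqrt J\,e_1+b(u)$ and covariance $I+M(u)$, with
\begin{equation}
b(u)=\int_0^uP(u_1)F(t+u_1)\,du_1,\qquad M(u)=2\gamma\int_0^uPP^{\rm T}du_1 .
\end{equation}
At time $t+u$ we therefore have the exact expressions
\begin{equation}
\begin{aligned}
m&=U\cdot(\sqrt J\,e_1+b),&\qquad a&=|U|^2+U^{\rm T}MU,\\
\dot m&=V\cdot(\sqrt J\,e_1+b),& c&=|V|^2+V^{\rm T}MV .
\end{aligned}
\label{moments}
\end{equation}

The pump will enter our estimates only through the matrix $B=[PP^{\rm T}]=M(\tau)/2\eps$. It is positive definite because $U_1$ and $U_2$ are linearly independent. We use the following functions of $t$:
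\begin{equation}
K=\tr B^{-1},\qquad H=\frac1{\tr B},\qquad \xi=\frac{B_{22}}{\tr B},\qquad \kappa=(B^{-1})_{11}.
\end{equation}
Inverting the $2\times2$ matrix $B$, we find $0<\xi<1$ and
\begin{equation}
\kappa=\xi K,\qquad K\xi(1-\xi)=\frac{B_{11}B_{22}}{\det B\,\tr B}\ge H .
\label{alg}
\end{equation}

Every pump obeys two constraints. The first is a balance of entropy. We have
\[
\frac{\Delta(t+\tau)}{\Delta(t)}=e^{-2\eps}\det(I+2\eps B)\ge e^{-2\eps}\left(1+\frac{2\eps}H\right).
\]
We take logarithms and integrate over $0\le t\le t_f$. The left side telescopes and is at most $O(\ln t_f)$, so $\ov{\ln(1+2\eps/H)}\le2\eps$. The function $\ln(1+2\eps/H)$ is convex and decreasing in $H$. Jensen's inequality then gives
\begin{equation}
\liminf_{t_f\to\infty}\frac1{t_f}\int_0^{t_f}H\,dt\ge\frac{2\eps}{e^{2\eps}-1}\ge1-\eps .
\label{entropy}
\end{equation}
This is a time-dependent counterpart of the stationary sum rule for the trace of the inverse covariance used in Ref.~\cite{yh}.

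The second constraint says that a large $K$ costs kinetic energy. Differentiating Eq.~(\ref{P}) with $U'=V$ and $W'=-\gamma W$, we obtain the matrix identity
\begin{equation}
(PU^{\rm T})'=\gamma PU^{\rm T}+2PV^{\rm T}-I .
\label{virial}
\end{equation}
Set $\ell=2/\omega$ and $d=\ell/\tau=2/n\pi<1/2$. Let $\chi(u)$ rise linearly from $0$ to $1$ on $[0,\ell]$, remain equal to $1$ until $\tau-\ell$, and fall linearly to $0$ at $\tau$. Then $[\chi]=1-d$. Multiplying Eq.~(\ref{virial}) by $\chi$ and integrating by parts, we get
\[
[PZ^{\rm T}]=(1-d)I,\qquad Z=2\chi V+(\chi'+\gamma\chi)U .
\]
It follows that
\begin{equation}
0\le\left[\,|Z-(1-d)B^{-1}P|^2\right]=[\,|Z|^2]-(1-d)^2K .
\label{KZ}
\end{equation}

By Eq.~(\ref{moments}), $|U|^2\le a(t+u)$ and $|V|^2\le c(t+u)$. The averages of these upper bounds over $t$ converge to $\ov a$ and $\ov c$, uniformly in $u$. Minkowski's inequality in $t$ therefore gives
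\[
\ov{[\,|Z|^2]}\le\max\left(\ov c,\ov a/\ell^2\right)\left[(2\chi+\ell|\chi'|+\gamma\ell)^2\right].
\]
Here $\gamma\ell=2/Q$, and $[(2\chi+\ell|\chi'|)^2]=4(1-2d)+26d/3=4(1+d/6)$. Using Minkowski's inequality in $u$ and then Eq.~(\ref{KZ}), we arrive at
\begin{equation}
\ov K\le4\Lambda\max\left(\ov c,\frac{\omega^2\ov a}4\right),\qquad
\Lambda=\left(\frac{\sqrt{1+d/6}+1/Q}{1-d}\right)^2 .
\label{kinetic}
\end{equation}

\section{Linear parametric amplification}

We now bound the signal that the oscillator can accumulate. A window contains a whole number of half periods of the drive, so $\int_0^\tau F^2du/2\gamma=\eps/4$. For any vector $y$ and any $u\le\tau$, the Cauchy--Schwarz inequality gives
\begin{equation}
|y\cdot b(u)|^2\le\frac\eps4\,y^{\rm T}M(u)y .
\label{b}
\end{equation}
In particular, $2y\cdot b\le\frac12y^{\rm T}My+\eps/2$. The value of $J$ at the end of the window then satisfies
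\begin{align*}
J_+\equiv J(t+\tau)&=\max_y\left\{2y\cdot\big(\sqrt J\,e_1+b(\tau)\big)-y^{\rm T}(I+2\eps B)y\right\}\\
&\le J\,e_1^{\rm T}(I+\eps B)^{-1}e_1+\frac\eps2 .
\end{align*}
The matrix $(I+\eps B)^{-1}$ is the concave function $x/(x+\eps)$ evaluated at $B^{-1}$. Applying Jensen's inequality in the eigenbasis of $B^{-1}$, we obtain
\begin{equation}
J_+\le\frac{\kappa}{\kappa+\eps}\,J+\frac\eps2 .
\end{equation}
We square this inequality and use $1-\kappa^2/(\kappa+\eps)^2\ge2\eps/(\kappa+2\eps)$. The result is
\begin{equation}
0\le J+\frac\eps4-\frac{2J^2}{\kappa+2\eps}+\frac{J^2-J_+^2}\eps .
\label{storage}
\end{equation}

Let $0\le\zeta(t)\le1$ be a weight and let $h>0$ be a constant. We add $h$ times the right side of Eq.~(\ref{storage}) to $\zeta J$ and use
\[
(\zeta+h)J-\frac{2hJ^2}{\kappa+2\eps}\le\frac{(\zeta+h)^2(\kappa+2\eps)}{8h}.
\]
The remaining term $J^2-J_+^2$ telescopes, and its integral up to any $t_f$ is at most $\int_0^\tau J^2dt$. Hence
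\begin{equation}
2\,\ov{\zeta J}\le\frac1{4h}\,\ov{(\zeta+h)^2(\kappa+2\eps)}+\frac{h\eps}2 .
\label{weighted}
\end{equation}

It remains to relate $J$ to the amplitude $A$. Equations~(\ref{moments}) and (\ref{b}) give
\[
|m|\le\sqrt J\,|U_1|+\sqrt{\eps/4}\,\sqrt{U^{\rm T}MU}.
\]
We have $U_1=WP_2$ and $|U|=W|P|$, and $W^2$ changes by the factor $e^{2\eps}$ across the window. Thus $[U_1^2]\le e^{2\eps}\xi\,[\,|U|^2]$. The Minkowski and Cauchy--Schwarz inequalities now yield the first of the bounds
\begin{equation}
[m^2]\le\left(e^{2\eps}\xi J+\frac\eps4\right)[a],\qquad
[\dot m^2]\le\left(J+\frac\eps4\right)[c].
\label{local}
\end{equation}
The second follows in the same way from $|V_1|\le|V|$.

For a nonnegative function, the integral from $\tau$ to $t_f$ is at most the integral of its window average from $0$ to $t_f$. We apply this to $|m\cos\omega t|$. The window average of $\cos^2\omega t$ is $1/2$, so $A\le\sqrt2\;\ov{[m^2]^{1/2}}$. If $t_f$ is a multiple of $\pi/\omega$, then
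\[
\omega\int_0^{t_f}m\cos\omega t\,dt=-\int_0^{t_f}\dot m\sin\omega t\,dt,
\]
so we also have $\omega A\le\sqrt2\;\ov{[\dot m^2]^{1/2}}$. Inserting Eq.~(\ref{local}) and using the Cauchy--Schwarz inequality in $t$, we obtain two bounds on the signal,
\begin{align}
A^2&\le\left(2e^{2\eps}\,\ov{\xi J}+\frac\eps2\right)\ov a,\label{Apos}\\
\omega^2A^2&\le\left(2\ov J+\frac\eps2\right)\ov c .\label{Avel}
\end{align}

\section{Signal to noise ratio}

The two alternatives in Eq.~(\ref{kinetic}) lead to two cases. We use the fact that both $f(\Theta)$ and $f(\Theta)/\Theta=(1+\sqrt{1-1/\Theta})^2$ increase with $\Theta\ge1$.

Suppose first that $\omega^2\ov a\le4\ov c$, so that $\ov K\le4\Lambda\Theta$. For $1/2<h<1$ define
\[
\nu=\frac{2h}{2h-1},\qquad \mu=2h\nu=\frac{4h^2}{2h-1}.
\]
These numbers satisfy $\mu>\nu>2$ and $\mu\ge4$. Expanding both sides verifies the identity
\begin{equation}
\mu-4\nu\xi(1-\xi)-\frac{\xi(\xi+h)^2}h=\frac{(\xi-h)^2(2\nu-\xi)}h .
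\label{cubic}
\end{equation}
The right side is nonnegative. Multiplying by $K/4$ and using Eq.~(\ref{alg}), we find that at every time
\begin{equation}
\frac{(\xi+h)^2\kappa}{4h}\le\frac{\mu K}4-\nu H .
\label{pointwise}
\end{equation}

We now take $\zeta=\xi$ in Eq.~(\ref{weighted}). With Eqs.~(\ref{pointwise}) and (\ref{entropy}), and with $(\xi+h)^2/2h\le9/4$, this gives
\[
2\,\ov{\xi J}+\frac\eps2\le\mu\Lambda\Theta-\nu(1-\eps)+\frac{13\eps}4\le\mu\Theta_1-\nu,
\qquad \Theta_1=\Lambda\Theta+2\eps .
\]
Since $\Theta_1>1$, we may choose $h=\frac12\left(1+\sqrt{1-1/\Theta_1}\right)$. Then $\Theta_1=1/\{4h(1-h)\}$ and
\[
\mu\Theta_1-\nu=\frac h{1-h}=f(\Theta_1).
\]
Because $\Lambda\Theta\ge1$, we also have $\Theta_1\le e^{2\eps}\Lambda\Theta$. Equation~(\ref{Apos}) therefore implies
\[
s\le e^{2\eps}f(\Theta_1)\le f(e^{2\eps}\Theta_1)\le f(e^{4\eps}\Lambda\Theta).
\]

Suppose next that $\omega^2\ov a>4\ov c$, so that $\ov K\le\Lambda\omega^2\ov a$. Taking $\zeta=h=1$ in Eq.~(\ref{weighted}) and using $\kappa\le K$, we get $2\ov J\le\ov K+5\eps/2$. Equation~(\ref{Avel}) then gives
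\[
s\le\frac{(\ov K+3\eps)\,\ov c}{\omega^2\ov a}\le\Lambda\Theta+\frac{3\eps}4\le e^{4\eps}\Lambda\Theta\le f(e^{4\eps}\Lambda\Theta).
\]

The two cases give the same bound, and the integer $n\ge2$ is still free. This proves our main result. \emph{For every $Q>0$, every phase $\phi$ and every pump $k(t)$ admitted in Sec.~II,}
\begin{equation}
s\le\left(\sqrt{\lambda_Q\Theta}+\sqrt{\lambda_Q\Theta-1}\right)^2,\qquad
\lambda_Q=\min_{n\ge2}\,e^{4\pi n/Q}\left(\frac{\sqrt{1+1/(3\pi n)}+1/Q}{1-2/(\pi n)}\right)^2 .
\label{result}
\end{equation}

For $Q\ge100$ we take $n=\lceil\sqrt Q/\pi\rceil$, so that $d\le2/\sqrt Q\le1/5$. Then
\begin{equation}
\ln\lambda_Q\le\frac4{\sqrt Q}+\frac{4\pi}Q+\frac d6+\frac2Q+\frac{2d}{1-d}<\frac{11}{\sqrt Q}.
\label{lambda}
\end{equation}
This correction does not depend on the pump, on the heating, or on the distance from an instability.

\section{Results and discussion}

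\subsection{The sinusoidal pump attains the bound}

The estimates of Ref.~\cite{bm} suggest that a resonant sinusoidal pump saturates Eq.~(\ref{result}). The averaging theorem invoked there holds on times of order $1/\gamma$, whereas the relaxation time diverges at threshold. We therefore use the exact Floquet form of the Green's function, as in Refs.~\cite{zerbe,b23}, and keep track of the errors. Take
\begin{equation}
k(t)=\omega^2+\gamma^2/4-F_p\cos2\omega t,\qquad \phi=\pi/4,
\end{equation}
with $Q$ large and $0<F_p\le3\gamma\omega$, so that $q=F_p/\omega^2\le3/Q$. All error terms in this subsection have absolute constants.

For a homogeneous solution $x$, the function $\tilde x=e^{\gamma t/2}x$ solves the undamped Mathieu equation. Put
\[
\tilde x=y_1\cos\omega t-y_2\sin\omega t,\qquad
\dot{\tilde x}=-\omega(y_1\sin\omega t+y_2\cos\omega t).
\]
Then $(y_1,y_2)$ obeys a traceless linear system of period $\pi/\omega$, with coefficients $O(q\omega)$. One Picard iteration gives its monodromy matrix,
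\[
I-\frac{\pi q}4\left\{\begin{pmatrix}0&1\\1&0\end{pmatrix}+O(q)\right\}.
\]
The matrix in braces has simple eigenvalues near $\mp1$, with eigenvectors $(1,\mp1)+O(q)$. Hence there are Floquet solutions $\tilde x=e^{\pm\beta t}p_\pm(t)$, with $p_\pm(t+\pi/\omega)=-p_\pm(t)$ and
\[
\beta=\frac{F_p}{4\omega}\{1+O(q)\},\qquad p_\pm=\cos(\omega t\mp\pi/4)+O(q).
\]
The estimate for $p_\pm$ also holds after applying $\omega^{-1}d/dt$. The Wronskian of the two solutions is $W_0=\omega\{1+O(q)\}$.

Let $r=2\beta/\gamma$. The true threshold is the first value of $F_p$ at which $r=1$. Below it, the decay rates $\Gamma_\pm=\gamma(1\mp r)/2$ are positive, and the steady state is exactly
\begin{gather*}
x=\frac{p_+X_+-p_-X_-}{W_0},\qquad
\dot x=\frac{(\dot p_+-\Gamma_+p_+)X_+-(\dot p_--\Gamma_-p_-)X_-}{W_0},\\
X_\pm(t)=\int_{-\infty}^te^{-\Gamma_\pm(t-t')}p_\mp(t')\{F(t')+R(t')\}\,dt' .
\end{gather*}
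If a function $j$ has period $\pi/\omega$, an integration by parts shows that
\[
\int_0^\infty e^{-\Gamma u}j(t-u)\,du=\frac{\ov j}\Gamma+O\!\left(\frac{\max|j|}\omega\right),
\]
uniformly in $\Gamma>0$. We apply this to $p_\mp F$, $p_\mp^2$ and $p_+p_-$. It gives
\[
\langle X_+\rangle=\frac{1+O(1/Q)}{1-r},\qquad {\rm Var}\,X_\pm=\frac{1+O(1/Q)}{1\mp r},
\]
while $\langle X_-\rangle$ and ${\rm Cov}(X_+,X_-)$ are $O(1/Q)$. Substituting into $x$ and $\dot x$, we find that $\omega^2\ov a=\Theta\{1+O(1/Q)\}$ and
\begin{equation}
g=\frac{1+O(1/Q)}{1-r},\qquad
\Theta=\frac{1+O(1/Q)}{1-r^2},\qquad
s=\frac{1+r}{1-r}\{1+O(1/Q)\},
\label{sine}
\end{equation}
uniformly in $0<r<1$. As $r\to1$, the leading term of $s$ agrees with the near-threshold estimate of Ref.~\cite{bm} at this phase and tuning.

Let $\Theta_{\min}(s)$ be the infimum of $\Theta$ over all pumps whose normalized SNR is at least $s\ge1$. The inverse of $f$ is $(1+s)^2/4s$. Along the sinusoidal family the SNR is continuous in $F_p$, starts at $1+O(1/Q)$ and diverges at threshold. Equations~(\ref{result}), (\ref{lambda}) and (\ref{sine}) thus give, for large $Q$ and uniformly in $s\ge1$,
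\begin{equation}
e^{-11/\sqrt Q}\;\le\;\frac{4s}{(1+s)^2}\,\Theta_{\min}(s)\;\le\;1+O(1/Q).
\label{twosided}
\end{equation}
In particular, the least dissipated power satisfies
\begin{equation}
\frac{\mathcal P_{\min}(s)}{\gamma T}\longrightarrow\frac{(s-1)^2}{4s}\qquad(Q\to\infty).
\end{equation}
As an example, consider raising the SNR by 20 dB at $Q=10^6$. Every pump that does so dissipates more than $24.2\,\gamma T$, and the sinusoid needs about $24.5\,\gamma T$.

Since $f(\Theta)<4\Theta$, Eq.~(\ref{result}) also gives
\[
10\log_{10}s<10\log_{10}\Theta+10\log_{10}(4\lambda_Q).
\]
At high $Q$ the improvement in SNR can exceed the rise in temperature by only about 6 dB. This applies near every instability zone of every waveform.

\subsection{The gain is not bounded by the heating}

Equation~(\ref{sine}) gives $g\le2\Theta\{1+O(1/Q)\}$, and one might expect this relation to be universal as well. We show that it is not. \emph{For every $Q$, the ratio $g/\Theta$ is unbounded over smooth, stable, periodic pumps.} In this subsection $\gamma$, $\omega$ and $\phi$ are fixed, and constants may depend on them.

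Let $p(t)>0$ be smooth, with a period that is a multiple of $2\pi/\omega$, and let $0<\Gamma<\gamma/2$. Define the pump by requiring $x_0=e^{-\Gamma t}p$ to be a homogeneous solution, that is,
\[
k=-(\ddot x_0+\gamma\dot x_0)/x_0 .
\]
This pump is smooth and periodic. It is also stable, since reduction of order gives the second solution $e^{-(\gamma-\Gamma)t}w_\Gamma$, where
\[
w_\Gamma(t)=p(t)\int_0^\infty\frac{e^{-(\gamma-2\Gamma)u}}{p(t+u)^2}\,du
\]
is periodic. The Green's function is
\[
G(t,t')=e^{-\Gamma(t-t')}p(t)w_\Gamma(t')-e^{-(\gamma-\Gamma)(t-t')}w_\Gamma(t)p(t').
\]
Let $\Gamma\to0$ at fixed $p$, and write $w=w_0$. The second term of $G$ keeps a finite decay rate, so $\Gamma m\to p\,\ov{wF}$ and $\Gamma c\to\gamma\dot p^2\,\ov{w^2}$, uniformly in time. Therefore
\begin{equation}
\frac g\Theta\longrightarrow
\frac{2\omega\,\big|\ov{p\,e^{-i\omega t}}\big|\;\big|\ov{w\cos(\omega t+\phi)}\big|}{\ov{w^2}\;\,\ov{\dot p^2}} .
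\label{ratio}
\end{equation}
The length of the period cancels in this ratio, so the averages may be replaced by integrals over one period.

Consider first $p_*=1+\alpha\cos(\omega t+\psi)$. Expanding in $\alpha$, we find that the corresponding function $w_*$ has a first harmonic of amplitude
\[
\alpha\left|\frac1\gamma-\frac2{\gamma-i\omega}\right|+O(\alpha^2)=\frac\alpha\gamma+O(\alpha^2).
\]
We fix a small $\alpha$, and then a phase $\psi$ for which $\ov{w_*\cos(\omega t+\phi)}\ne0$.

For a large integer $N$, we build one period of $p$ from four stages, whose lengths are counted in cycles of the drive:
\begin{enumerate}
\item[(i)] for $N^4$ cycles, $p=p_*$;
\item[(ii)] for $N^4$ cycles, $p$ rises linearly to $N^4$;
\item[(iii)] for $N^6$ cycles, $p=N^4+N^{-1}\cos\omega t$;
\item[(iv)] for $N^4$ cycles, $p$ falls linearly to its starting value.
\end{enumerate}
Each junction is smoothed over one cycle, keeping $p\ge1/2$ and $|\dot p|$ bounded independently of $N$.

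These bounds give $p(t)/p(t+u)\le1+O(u)$, and hence $w=O(1/p)$. Stages (ii)--(iv) therefore contribute $O(N^2)$ to $\int w\,dt$ and $O(1)$ to $\int w^2dt$. In stage (i), the difference $w-w_*$ is exponentially small in the distance from the ends of the stage. Consequently
\[
\int w\cos(\omega t+\phi)\,dt=C_1N^4+O(N^2),\qquad \int w^2dt=O(N^4),
\]
with $C_1\ne0$. Directly from the definition of $p$,
\[
\int\dot p^2dt=O(N^4),\qquad
\omega\left|\int p\,e^{-i\omega t}dt\right|=\left|\int\dot p\,e^{-i\omega t}dt\right|=\pi N^5+O(N^4).
\]
The right side of Eq.~(\ref{ratio}) thus grows at least linearly in $N$. Choosing first $N$ large and then $\Gamma$ small proves the claim.

Physically, the oscillator collects the signal in stage (i). It then stores it in a large, slowly relaxing displacement, which a weak ripple reads out at the drive frequency in stage (iii). Storage costs little heat but a large position variance, and this is why the SNR still obeys Eq.~(\ref{result}).

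The example also shows that the choice of noise measure matters. If signal and noise are both measured in the velocity, the normalized SNR is $g^2/\Theta$. This exceeds any fixed multiple of $\Theta$ for the pumps above, so no bound of the form of Eq.~(\ref{result}) holds for it.

\section{Conclusion}

We have extended the estimate of Batista and Moreira for one weak pump to a bound that holds for all pumps and all damping rates. At high quality factor the bound is attained, uniformly up to the instability threshold. Pulses, chirps, harmonics and higher instability zones cannot lower the heating needed for a given SNR by more than a fraction $O(Q^{-1/2})$. Such waveforms can raise the gain at a given heating far beyond that of a sinusoid, but only at the price of large fluctuations of the position.

The power $\mathcal P$ counts only the heat released by the oscillator, and not the losses in the apparatus that generates the pump. The constant $\lambda_Q$ is far from $1$ at low $Q$, and we do not know whether the exponent $1/2$ in Eq.~(\ref{twosided}) is optimal. The proof requires a pump that is prescribed in advance, constant Ohmic friction and linear dynamics. It therefore covers the linearized motion about any deterministic orbit of an anharmonic oscillator with such friction, whenever the three averages of Sec.~II exist. It does not cover feedback schemes \cite{mashaal,b26}, baths with memory, or fluctuations large enough to be nonlinear.

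\end{document}
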